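# Instance-optimal purity estimation with single-copy measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Estimating the purity $P=\operatorname{tr}\rho^2$ of a $d$-dimensional quantum state within $\pm\varepsilon$, one copy at a time, is known to take $\Theta(\sqrt d/\varepsilon+1/\varepsilon^2)$ copies in the worst case. This leaves open how many copies a given state requires.

We show that every spectrum requires $\Omega(\sqrt d/\varepsilon+(\operatorname{tr}\rho^3-P^2)/\varepsilon^2)$ copies, even with adaptive measurements. One algorithm, with no prior knowledge of the state, attains this bound for all states when $\varepsilon\ge P/\sqrt d$, and for all $\varepsilon$ when $P=\Omega(1)$. For non-adaptive measurements we determine the cost at every spectrum and precision: it is $\Theta(\sqrt d/\varepsilon+(P-1/d)/\varepsilon^2)$, up to a logarithm for nearly pure states.

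## 1 Introduction

The purity $\operatorname{tr}\rho^2$ is the quantum counterpart of the collision probability. It determines the second Rényi entropy, and experiments use it to measure noise and entanglement [BEJ+19]. Since joint measurements of several copies are hard to implement, it is commonly estimated by measuring the copies separately.

The worst-case cost of this task is now understood. Anshu, Landau and Liu [ALL22] showed that $O(\sqrt d/\varepsilon+1/\varepsilon^2)$ copies suffice for additive error $\varepsilon$. The lower bound $\Omega(\sqrt d)$ of [CCHL21] was improved to $\Omega(\sqrt{d/\varepsilon}+1/\varepsilon^2)$ in [GHYZ24], and Li, Liu, Tian, Qin and Lui [LLT+26] recently closed the gap. Lee and Wadhwa [LW26] treat the worst case for multiplicative error, where the cost is $\Omega(d^{3/2}/\varepsilon)$. Adaptive protocols for the Rényi entropy and for higher moments appear in [NTMI26, Liu26].

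A worst-case lower bound concerns states designed to be hard, and does not say whether an algorithm can stop early on other states. Instance-specific bounds are known for quantum state certification [CLO22, CHLL22], where the algorithm is told the target state. For the collision probability of an unknown classical distribution, the instance-optimal complexity was determined by Adar [Ada26]. For the purity, we know of no earlier lower bound that has the right dependence on $d$ and applies to an arbitrary prescribed spectrum.

Let $\lambda_1\ge\dots\ge\lambda_d$ be the eigenvalues of $\rho$, and let
$$P=\operatorname{tr}\rho^2,\qquad D=P-1/d,\qquad V=\operatorname{tr}\rho^3-P^2 .$$
An *$\varepsilon$-estimator* outputs $P\pm\varepsilon$ with probability at least $2/3$ on every state, and decides by itself when to stop. Its *cost at a spectrum* is its expected number of copies on a state with that spectrum and a Haar-random eigenbasis. Our upper bounds hold for every eigenbasis. Throughout, $d\ge2$ and $\varepsilon$ is at most a small absolute constant.

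**Theorem 1.1** (Short form of Lemmas 4.3, 4.7 and 4.8). *Let $n_\rho=\sqrt d/\varepsilon+V/\varepsilon^2$.*

- *Every single-copy $\varepsilon$-estimator, adaptive or not, costs $\Omega(n_\rho)$ at every spectrum.*
- *There is an unbiased single-copy $\varepsilon$-estimator whose expected number of copies, on every state, is*
$$O\Big(n_\rho\cdot\min\Big\{\frac1P,\ 1+\frac{D}{\varepsilon\sqrt d}\Big\}\Big).$$

The estimator is therefore instance-optimal whenever $\varepsilon\ge D/\sqrt d$. For a system of $q$ qubits, this covers all states and all $\varepsilon\ge2^{-q/2}$. It is also instance-optimal at every precision when $P=\Omega(1)$. We do not settle the adaptive cost when both $P=o(1)$ and $\varepsilon=o(D/\sqrt d)$; there our bounds may differ by the displayed factor. For non-adaptive measurements no restriction on the precision is needed.

**Theorem 1.2** (Short form of Lemmas 4.3, 4.7 and 4.9). *There is an unbiased non-adaptive $\varepsilon$-estimator that uses $O(\sqrt d/\varepsilon+D/\varepsilon^2)$ copies in expectation on every state. Every non-adaptive $\varepsilon$-estimator costs $\Omega(\sqrt d/\varepsilon+D/\varepsilon^2)$ at every spectrum with $\lambda_1\le0.9$. At the other spectra, this lower bound holds with its second term divided by $\log(1/\varepsilon)$.*

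Our main tool is an information bound that holds at every spectrum and in every direction. One of its consequences has a particularly simple form.

**Theorem 1.3** (Short form of Lemma 4.5). *For any two spectra $\lambda,\lambda'$, a protocol that makes $n$ adaptive single-copy measurements distinguishes Haar-rotated states with these spectra with advantage at most $3n\|\lambda-\lambda'\|_\infty/\sqrt d$.*

Section 12 derives two corollaries. The first concerns multiplicative error, which corresponds to additive error in the second Rényi entropy.

**Corollary 1.4.** *Estimating $P$ within a factor $1\pm\varepsilon$ by single-copy measurements costs $\Omega(\sqrt d/(\varepsilon P))$ at every spectrum. If $\varepsilon=\Omega(1/\sqrt d)$ and $\varepsilon=O(1/\log\log(16d))$, then one algorithm attains this bound on all states.*

The second concerns purity testing. Beckey et al. [BCS+25] note that the testers obtained from known estimators might not be optimal.

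**Corollary 1.5.** *Testing whether a state is pure or $\varepsilon$-far from every pure state in trace distance takes $\Theta(\sqrt d/\varepsilon)$ adaptive single-copy measurements. Non-adaptive testers need $\Omega(1/(\varepsilon^2\log(1/\varepsilon)))$.*

## 2 Preliminaries

A *spectrum* is a probability vector $\lambda\in\mathbb R^d$, sorted when convenient. We write $\Lambda=\operatorname{diag}(\lambda)$ and $T_k=\sum_{i>k}\lambda_i^2$. The purity of a second spectrum $\lambda'$ is $P'$. If $i$ is drawn from $\lambda$, then $\lambda_i$ has mean $P$ and variance $V$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. All hidden constants are absolute.

**Algorithms.** A *single-copy algorithm* draws a random seed and measures fresh copies of $\rho$ one at a time. Each POVM, and the decision to stop, may depend on the seed and the earlier outcomes. The algorithm is *non-adaptive* if its sequence of POVMs depends only on the seed; its stopping time may still depend on the outcomes. We take all POVMs to have finitely many outcomes. This loses nothing, because in finite dimension every POVM is a random choice among such POVMs [CDS07].

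**Instances.** The instance has to be the spectrum rather than the state. Indeed, an algorithm could begin by checking, with $O(1/\varepsilon)$ copies, whether its input is close to one hard-coded pure state.

**Protocols.** An *$n$-copy protocol* is a deterministic adaptive choice of $n$ POVMs. We write $p_\lambda$ for the law of its sequence of outcomes on $U\Lambda U^\dagger$, where $U$ is Haar-random and common to all copies. Each probability $p_\lambda(x)$ is a polynomial in $\lambda$.

**Divergences.** We use $\mathrm{KL}\le\chi^2$, Pinsker's inequality $d_{\rm TV}\le\sqrt{\mathrm{KL}/2}$, and the convexity and data-processing properties of KL.

**Haar integration.** For a Haar-random unit vector $v$, write $\langle B\rangle=\langle v|B|v\rangle$. The standard moment formula is
$$\mathbb E\prod_{i=1}^k\langle B_i\rangle=\frac1{d(d+1)\cdots(d+k-1)}\sum_{\pi\in S_k}\ \prod_{\text{cycles }c\text{ of }\pi}\operatorname{tr}\prod_{i\in c}B_i .\tag{1}$$
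Let $\Delta$ be Hermitian and traceless, let $Q=\operatorname{tr}\Delta^2$, and let $B\succeq0$. Since $\operatorname{tr}(B\Delta^2)\le Q\operatorname{tr}B$ and $|\operatorname{tr}\Delta^k|\le Q^{k/2}$, formula (1) gives
$$\mathbb E\langle\Delta\rangle^2=\frac Q{d(d+1)},\qquad \mathbb E\langle B\rangle\langle\Delta\rangle^2\le\frac{3Q\operatorname{tr}B}{d^3},\qquad \mathbb E\langle\Delta\rangle^6\le\frac{720\,Q^3}{d^6}.\tag{2}$$
We also use the Poincaré inequality on the unitary group, which follows from the log-Sobolev inequality of [MM13]. For smooth $F:U(d)\to\mathbb R$, with the gradient taken in the Frobenius metric,
$$\operatorname{Var}F\le\frac6d\,\mathbb E\|\nabla F\|_F^2.\tag{3}$$

## 3 Non-technical overview

Section 4 states the main lemmas, and the later sections prove them, beginning with the upper bound.

**Upper bound.** For any known *reference state* $\sigma$,
$$P=\|\rho-\sigma\|_F^2+2\operatorname{tr}(\rho\sigma)-\operatorname{tr}\sigma^2.\tag{4}$$
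We estimate the first term from collisions in random bases, as in [ALL22], and the second by measuring in the eigenbasis of $\sigma$. The reference is either $I/d$ or a learned approximation of the top of $\rho$. Known approximations of a state serve as control variates in [VRS+23], and a similar split into a low-rank part and a residual is used for trace estimation in [MMMW21].

The variance of this estimate depends on an unknown quantity, the *advice*. As in the classical estimators of [DKLR00, Ada26], we need it only up to a constant factor and an additive error that the budget absorbs. We therefore double a guess until the data confirm it.

**Lower bound.** We must compare two Haar mixtures, and both may be easy to tell apart from $I/d$. We connect them by a path of spectra and bound the Fisher information along it. Liu [Liu26] also uses smooth paths, with a conditional cancellation that survives adaptivity, for specially constructed ensembles. The worst-case result of [LLT+26] rests on an information bound for the whole measurement record.

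To handle an arbitrary spectrum, we observe that a small change of eigenvalues can be written in terms of small random rotations, applied to each copy *independently*. Applying the *same* rotation to all copies has no effect, by invariance of the Haar measure. When we subtract one operation from the other, all terms involving a single copy cancel. What remains is a martingale of two-copy terms, whose variance is small for any choice of measurements.

## 4 Technical overview

### 4.1 The advised estimator

For a state $\sigma$, define the advice $A(\sigma)=Q+W$, where
$$Q=\|\rho-\sigma\|_F^2,\qquad W=\operatorname{tr}(\rho\sigma^2)-(\operatorname{tr}\rho\sigma)^2 .$$
Note that $A(\sigma)<3$ always, and that $A(I/d)=D$.

**Lemma 4.1.** *Let $\varepsilon\sqrt d\le\theta\le3d$. Procedure $\mathsf{Trial}(\sigma,\theta)$ makes $O(\theta/\varepsilon^2)$ non-adaptive measurements. It returns unbiased estimates $\hat P$ of $P$ and $\hat A$ of $A(\sigma)$, each of variance at most $\frac{\varepsilon^2}{100}(1+A(\sigma)/\theta)^2$.*

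### 4.2 Finding a reference state

**Lemma 4.2.** *Procedure $\mathsf{Reference}(n)$ uses at most $n$ copies and returns a state $\sigma$. With probability at least $0.9$, we have $A(\sigma)=O(V+T_k+kd/n)$ for every $1\le k\le d$.*

### 4.3 Top-level algorithm

**Lemma 4.3.** *Procedure $\mathsf{Estimate}(\varepsilon)$ is unbiased and returns $P\pm\varepsilon$ with probability at least $0.79$. Its expected number of copies is*
$$O\Big(\min\Big\{\frac{\sqrt d}\varepsilon+\frac D{\varepsilon^2},\ \ \min_{1\le k\le d}\Big(\frac{\sqrt{kd}}\varepsilon+\frac{V+T_k}{\varepsilon^2}\Big)\Big\}\Big),$$
*and in particular $O(n_\rho/P)$. Its non-adaptive version is also unbiased, has the same success guarantee, and uses $O(\sqrt d/\varepsilon+D/\varepsilon^2)$ copies in expectation.*

### 4.4 Information about the spectrum

A *flow* is a real antisymmetric $d\times d$ matrix $f$. Its *velocity* is the vector $h$ with $h_i=\sum_jf_{ij}$. At a spectrum $\lambda$ with positive entries, let
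$$\kappa(\lambda,f)=\max_{i\ne j}\ |f_{ij}|\,\frac{|\lambda_i-\lambda_j|}{\lambda_i+\lambda_j}.$$
We write $\partial_h$ for the derivative with respect to $\lambda$ in direction $h$.

**Lemma 4.4.** *For every $n$-copy protocol, every positive spectrum $\lambda$, and every flow $f$ with velocity $h$,*
$$\sum_x\frac{(\partial_hp_\lambda(x))^2}{p_\lambda(x)}\le8n^2d\,\kappa(\lambda,f)^2.$$

**Lemma 4.5.** *For every $n$-copy protocol and all spectra $\lambda,\lambda'$, we have $d_{\rm TV}(p_\lambda,p_{\lambda'})\le3n\|\lambda-\lambda'\|_\infty/\sqrt d$.*

### 4.5 The lower bounds

**Lemma 4.6.** *For every spectrum $\lambda$ and $0<\tau\le1/12$, there is a spectrum $\lambda'$ such that $|P'-P|\ge2^{-16}\tau$ and, for all $n$ and all $n$-copy protocols, $d_{\rm TV}(p_\lambda,p_{\lambda'})\le12n\tau/\sqrt d$.*

In the next three lemmas $\varepsilon\le2^{-22}$. We have not optimized the constants.

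**Lemma 4.7.** *Every single-copy $\varepsilon$-estimator costs $\Omega(\sqrt d/\varepsilon)$ at every spectrum.*

**Lemma 4.8.** *Every single-copy $\varepsilon$-estimator costs $\Omega(V/\varepsilon^2)$ at every spectrum.*

**Lemma 4.9.** *Every non-adaptive $\varepsilon$-estimator costs $\Omega(D/\varepsilon^2)$ at every spectrum with $\lambda_1\le0.9$, and $\Omega(D/(\varepsilon^2\log(1/\varepsilon)))$ at every other spectrum.*

## 5 The advised estimator

Below, $C_0$ is a sufficiently large constant, and $e_b$ is the $b$-th standard basis vector of $\mathbb R^d$.

> **Algorithm 1:** $\mathsf{Trial}(\sigma,\theta)$
>
> 1. Let $N=\lceil d/\theta\rceil+1$, $K=\lceil C_0\theta^2/(d\varepsilon^2)\rceil$ and $m=\lceil C_0\theta/\varepsilon^2\rceil$.
> 2. Draw a Haar-random basis $(v_b)$ and let $q_b=\langle v_b|\sigma|v_b\rangle$. Measure $N$ copies in this basis, with outcomes $b_1,\dots,b_N$, and compute
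> $$G=\frac{d+1}{N(N-1)}\sum_{s\ne t}\langle e_{b_s}-q,\ e_{b_t}-q\rangle .$$
> Let $\hat Q$ be the average of $G$ over $K$ independent repetitions.
> 3. Measure $2m$ copies in an eigenbasis of $\sigma$. Let $Y_1,\dots,Y_{2m}$ be the observed eigenvalues of $\sigma$.
> 4. Return $\hat P=\hat Q+\frac1m\sum_{i\le 2m}Y_i-\operatorname{tr}\sigma^2$ and $\hat A=\hat Q+\frac1{2m}\sum_{i\le m}(Y_{2i-1}-Y_{2i})^2$.

**Lemma 5.1** (Technical lemma). *$\mathbb EG=Q$ and $\operatorname{Var}G=O(d/N^2+Q/N+Q^2/d)$.*

*Proof of Lemma 4.1.* In the given range of $\theta$, rounding changes $N$, $K$ and $m$ only by constant factors. Hence the number of copies is $NK+2m=O(\theta/\varepsilon^2)$.

Each $Y_i$ lies in $[0,1]$, with mean $\operatorname{tr}(\rho\sigma)$ and variance $W$. So (4) and Lemma 5.1 show that both estimates are unbiased. Since $1/N\le\theta/d$,
$$\operatorname{Var}\hat Q=O\Big(\frac{(\theta+Q)^2}{dK}\Big)=O\Big(\frac{\varepsilon^2}{C_0}\Big)\Big(1+\frac Q\theta\Big)^2 .$$
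The variable $(Y_1-Y_2)^2/2$ lies in $[0,1]$ and has mean $W$, so its variance is at most $W$. Thus the terms of $\hat P$ and $\hat A$ that involve the $Y_i$ have variance $O(W/m)=O(\varepsilon^2/C_0)\cdot W/\theta$. They are independent of $\hat Q$, and a large enough $C_0$ gives the claim. ∎

### 5.1 Deferred proofs of technical lemmas

*Proof of Lemma 5.1.* Let $\Delta=\rho-\sigma$. Fix the basis, let $p$ be the distribution of one outcome, and let $\delta=p-q$. Write $e_{b_s}-q=\delta+\xi_s$. The $\xi_s$ are independent and centered, with covariance $\Sigma\preceq\operatorname{diag}(p)$, and
$$\frac G{d+1}=\|\delta\|_2^2+\frac2N\sum_s\langle\delta,\xi_s\rangle+\frac1{N(N-1)}\sum_{s\ne t}\langle\xi_s,\xi_t\rangle .$$
The two sums are centered and uncorrelated. The conditional variance of $G/(d+1)$ is therefore
$$\frac{4\delta^{\sf T}\Sigma\delta}N+\frac{2\operatorname{tr}\Sigma^2}{N(N-1)}\le\frac4N\sum_bp_b\delta_b^2+\frac4{N^2}\|p\|_2^2 .$$
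Averaging over the basis, (1) and (2) give
$$\mathbb E\|\delta\|_2^2=\frac Q{d+1},\qquad\mathbb E\sum_bp_b\delta_b^2\le\frac{3Q}{d^2},\qquad\mathbb E\|p\|_2^2\le\frac2d .$$
So $\mathbb EG=Q$, and the expected conditional variance of $G$ is $O(Q/N+d/N^2)$.

It remains to bound the variance of the conditional mean. Let $U$ have columns $v_b$, let $H=U^\dagger\Delta U$, and let $F(U)=\|\delta\|_2^2=\sum_bH_{bb}^2$. For skew-Hermitian $X$, the derivative of $F$ along $Ue^{sX}$ is $2\operatorname{tr}([\operatorname{diag}(\delta),H]X)$. Hence
$$\|\nabla F\|_F^2=4\sum_{a,b}(\delta_a-\delta_b)^2|H_{ab}|^2\le16\sum_a\delta_a^2\,\langle v_a|\Delta^2|v_a\rangle .$$
By (2) with $B=\Delta^2$, this has expectation at most $48Q^2/d^2$. By (3), $\operatorname{Var}[(d+1)F]=O(Q^2/d)$. ∎

## 6 Finding a reference state

We threshold the least-squares estimator of [GKKT20]. Below, $C_1$ is a sufficiently large constant, and $(\cdot)_+$ replaces negative eigenvalues by zero.

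> **Algorithm 2:** $\mathsf{Reference}(n)$
>
> 1. If $n<d$, return $I/d$.
> 2. Measure $n$ copies in independent Haar-random bases. Let $\sigma_0$ be the average of $(d+1)|v\rangle\langle v|-I$ over the observed vectors $v$.
> 3. Let $\eta=C_1\sqrt{d/n}$ and $\sigma_1=(\sigma_0-2\eta I)_+$. If $\operatorname{tr}\sigma_1>1$, return $I/d$.
> 4. Return $\sigma=\sigma_1+(1-\operatorname{tr}\sigma_1)I/d$.

*Proof of Lemma 4.2.* If $n<d$, the claim follows from $A(\sigma)<3$. Assume $n\ge d$.

An observed vector has density $d\langle v|\rho|v\rangle$ with respect to the Haar measure. By (1), $\mathbb E\sigma_0=\rho$, and for a fixed unit vector $u$, the $j$-th moment of $(d+1)|\langle u|v\rangle|^2$ is at most $(j+1)!$. Bernstein's inequality gives
$$\Pr\big[|\langle u|(\sigma_0-\rho)|u\rangle|>\eta/2\big]\le2e^{-\Omega(n\min\{\eta,\eta^2\})}\le2e^{-\Omega(C_1d)}.$$
A union bound over a $1/4$-net of at most $9^{2d}$ unit vectors shows that $\|\sigma_0-\rho\|\le\eta$ with probability at least $0.9$. Assume this event.

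Let $r$ be the number of $\lambda_i$ that exceed $\eta$. By Weyl's inequality, the $i$-th eigenvalue of $\sigma_1$ is at most $\max\{\lambda_i-\eta,0\}$. So $\operatorname{tr}\sigma_1\le1$ and $\operatorname{rank}\sigma_1\le r$. Since $\sigma_0\succeq-\eta I$, we also have $\|\sigma_1-\sigma_0\|\le2\eta$, and thus $\|\sigma_1-\rho\|\le3\eta$.

Let $\rho_r$ be the part of $\rho$ on its top $r$ eigenvectors. The matrix $\sigma_1-\rho_r$ has rank at most $2r$ and norm at most $4\eta$. Since $\sigma-\rho$ is the traceless part of $\sigma_1-\rho$, for every $k$ we get
$$Q\le\|\sigma_1-\rho\|_F^2\le64r\eta^2+2T_r\le64\sum_i\min\{\lambda_i^2,\eta^2\}\le64(k\eta^2+T_k).$$
Finally, $W=\min_c\operatorname{tr}(\rho(\sigma_1-cI)^2)$. Taking $c=P$,
$$W\le2\operatorname{tr}(\rho(\rho-PI)^2)+2\operatorname{tr}(\rho(\sigma_1-\rho)^2)\le2V+18\eta^2 .$$
Adding the two bounds proves the lemma. ∎

## 7 Top-level algorithm

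> **Algorithm 3:** $\mathsf{Estimate}(\varepsilon)$
>
> For $j=0,1,2,\dots$, let $\theta_j=2^j\varepsilon\sqrt d$. Make the following attempt with $\sigma=I/d$, and then with $\sigma=\mathsf{Reference}(\lceil\theta_j/\varepsilon^2\rceil)$.
>
> 1. Run $\mathsf{Trial}(\sigma,\theta_j)$ twice, independently. Keep $\hat A$ from the first run and $\hat P$ from the second.
> 2. If $\hat A\le\theta_j$ or $\theta_j\ge3$, return $\hat P$.
>
> The non-adaptive version makes only the attempts with $\sigma=I/d$.

*Proof of Lemma 4.3.* The number of rounds is bounded, and every $\theta_j$ used is at most $\max\{\sqrt d,6\}\le3d$. So Lemma 4.1 applies. Given $\sigma$, the decision to stop is independent of $\hat P$, and hence the output is unbiased.

For correctness, call an attempt *bad* if $A=A(\sigma)>2\theta_j$. An attempt with $\theta_j\ge3$ is never bad. By Chebyshev's inequality, a bad attempt stops with probability at most
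$$\frac{\varepsilon^2}{100}\cdot\frac{(3A/(2\theta_j))^2}{(A/2)^2}=\frac{0.09\cdot4^{-j}}{d}.$$
The sum over all attempts is at most $0.24/d\le0.12$. Conditioned on stopping at any attempt that is not bad, the output has mean $P$ and variance at most $0.09\varepsilon^2$. The total error probability is thus at most $0.21$.

For complexity, round $j$ uses $O(\theta_j/\varepsilon^2)$ copies. By Chebyshev's inequality, an attempt with $A(\sigma)\le\theta_j/2$ fails to stop with probability at most $0.09\varepsilon^2/\theta_j^2<0.05$. For a large constant $C$, let
$$\theta^*=\min\Big\{2D,\ C\min_k\big(V+T_k+\varepsilon\sqrt{kd}\big)\Big\}.$$
Suppose that $\theta_j\ge\theta^*$. Then either $A(I/d)\le\theta_j/2$, or Lemma 4.2 shows that the second reference has $A(\sigma)\le\theta_j/2$ with probability at least $0.9$. Such a round, if reached, stops with probability more than $3/4$. Since $\theta_j$ only doubles, the expected number of copies is $O((\theta_0+\theta^*)/\varepsilon^2)$, which is the stated bound. For the non-adaptive version take $\theta^*=2D$.

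To obtain $O(n_\rho/P)$, let $k$ be the number of eigenvalues that are at least $P/2$, so that $1\le k\le2/P$. As in [Ada26], Chebyshev's inequality bounds the total mass of the other eigenvalues by $4V/P^2$. Hence $T_k\le2V/P$, and the cost is $O(\sqrt{d/P}/\varepsilon+V/(P\varepsilon^2))$. ∎

## 8 Tools for the lower bound

The following form of the two-point method allows random stopping.

**Lemma 8.1.** *Consider an algorithm that is correct with probability at least $2/3$ on every state, and two spectra $\lambda,\lambda'$ with no common correct answer. Suppose that $d_{\rm TV}(p_\lambda,p_{\lambda'})\le1/6$ for all $\lfloor z\rfloor$-copy protocols. Then the algorithm costs at least $z/6$ at $\lambda$. For a non-adaptive algorithm, it suffices to assume this for non-adaptive protocols.*

*Proof.* Consider the event that the algorithm stops within $\lfloor z\rfloor$ copies with an answer that is correct for $\lambda$. Under $\lambda'$ it has probability at most $1/3$. For each fixed seed, it is determined by the outcomes of a $\lfloor z\rfloor$-copy protocol. So under $\lambda$ it has probability at most $1/2$. The algorithm therefore uses more than $\lfloor z\rfloor$ copies with probability at least $1/6$. ∎

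*Proof of Lemma 4.4.* Discard zero POVM elements, so that every $p_\lambda(x)$ is positive. For fixed $f$, both sides of the inequality are continuous in $\lambda$. We may therefore assume that the $\lambda_i$ are distinct.

**Step 1: writing the change of spectrum through rotations.** For $i<j$, let $X_{ij}=|i\rangle\langle j|-|j\rangle\langle i|$, and define
$$\partial_{ij}F(U)=\frac{\rm d}{{\rm d}s}F(Ue^{sX_{ij}})\Big|_{s=0}.$$
For $\rho=U\Lambda U^\dagger$, computing the commutators with $X_{ij}$ gives
$$\partial_{ij}\rho=(\lambda_j-\lambda_i)\,U\big(|i\rangle\langle j|+|j\rangle\langle i|\big)U^\dagger,\qquad
\partial_{ij}^2\rho=2(\lambda_j-\lambda_i)\,U\big(|i\rangle\langle i|-|j\rangle\langle j|\big)U^\dagger .$$
With $c_{ij}=f_{ij}/(\lambda_j-\lambda_i)$, it follows that
$$\partial_h\rho=U\operatorname{diag}(h)U^\dagger=\frac12\sum_{i<j}c_{ij}\,\partial_{ij}^2\rho.\tag{5}$$

**Step 2: integration by parts.** Fix a sequence of outcomes $x$. It determines the observed POVM elements $M_1,\dots,M_n$, even if the protocol is adaptive. Let
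$$\ell_t=\operatorname{tr}(M_t\rho),\qquad L=\prod_t\ell_t,\qquad g_t^{ij}=\frac{\partial_{ij}\ell_t}{\ell_t},$$
so that $p_\lambda(x)=\int L\,{\rm d}U$. By the product rule,
$$\partial_{ij}^2L=L\Big(\sum_t\frac{\partial_{ij}^2\ell_t}{\ell_t}+2\sum_{s<t}g_s^{ij}g_t^{ij}\Big).$$
Each $\ell_t$ is linear in $\rho$, so (5) yields
$$\partial_hL=L\sum_t\frac{\partial_h\ell_t}{\ell_t}=\frac12\sum_{i<j}c_{ij}\partial_{ij}^2L-LZ,\qquad\text{where }Z=\sum_{i<j}c_{ij}\sum_{s<t}g_s^{ij}g_t^{ij}.$$
The Haar measure is right-invariant, so $\int\partial_{ij}^2L\,{\rm d}U=0$. Hence $\partial_hp_\lambda(x)=-\int LZ\,{\rm d}U$. By Cauchy–Schwarz,
$$\sum_x\frac{(\partial_hp_\lambda(x))^2}{p_\lambda(x)}\le\sum_x\int LZ^2\,{\rm d}U=\mathbb EZ^2.\tag{6}$$

**Step 3: the martingale.** Fix $U$. The remaining expectations are over the outcomes of the protocol on $\rho$. Given the past, let $R$ range over the matrices $U^\dagger MU$, where $M$ is an element of the $t$-th POVM. These matrices are positive semidefinite and sum to $I$. Outcome $R$ has probability $\operatorname{tr}(R\Lambda)$, and on this outcome
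$$g_t^{ij}=\frac{2(\lambda_j-\lambda_i)\operatorname{Re}R_{ij}}{\operatorname{tr}(R\Lambda)}.\tag{7}$$
Since $\sum_RR_{ij}=0$, each sequence $(g_t^{ij})_t$ is a martingale difference sequence. Let
$$S_t^{ij}=\sum_{s<t}g_s^{ij},\qquad Z_t=\sum_{i<j}c_{ij}S_t^{ij}g_t^{ij}.$$
Then $Z=\sum_tZ_t$, and the $Z_t$ are martingale differences too. Consequently
$$\mathbb EZ^2=\sum_t\mathbb EZ_t^2,\qquad\mathbb E(S_t^{ij})^2=\sum_{s<t}\mathbb E(g_s^{ij})^2.\tag{8}$$

**Step 4: the later copy of each pair.** Let $B$ be the real symmetric matrix with zero diagonal and $B_{ij}=f_{ij}S_t^{ij}$ for $i<j$. It is determined by the past, and $Z_t=\operatorname{tr}(RB)/\operatorname{tr}(R\Lambda)$ by (7).

We apply the argument of Braunstein and Caves [BC94]. Let $K_{ij}=B_{ij}/(\lambda_i+\lambda_j)$, so that $B=K\Lambda+\Lambda K$. Cauchy–Schwarz, applied to $R^{1/2}K\Lambda^{1/2}$ and $R^{1/2}\Lambda^{1/2}$, gives
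$$\operatorname{tr}(RB)^2\le4|\operatorname{tr}(RK\Lambda)|^2\le4\operatorname{tr}(RK\Lambda K)\operatorname{tr}(R\Lambda).$$
Dividing by $\operatorname{tr}(R\Lambda)$ and summing over $R$,
$$\mathbb E[Z_t^2\mid\text{past}]\le4\operatorname{tr}(K\Lambda K)=4\sum_{i<j}\frac{f_{ij}^2\,(S_t^{ij})^2}{\lambda_i+\lambda_j}.\tag{9}$$

**Step 5: the earlier copy of each pair.** Write $\kappa=\kappa(\lambda,f)$, and now let $R$ range over the $s$-th POVM. By (7) and $|R_{ij}|^2\le R_{ii}R_{jj}$,
$$\mathbb E\Big[\sum_{i<j}\frac{f_{ij}^2(g_s^{ij})^2}{\lambda_i+\lambda_j}\ \Big|\ \text{past}\Big]\le4\kappa^2\sum_R\frac{\sum_{i<j}(\lambda_i+\lambda_j)R_{ii}R_{jj}}{\sum_i\lambda_iR_{ii}}\le4\kappa^2\sum_R\operatorname{tr}R=4\kappa^2d .$$
Together with (8) and (9), this gives $\mathbb EZ^2\le16\kappa^2d\binom n2\le8n^2d\kappa^2$ for every $U$. The lemma follows from (6). ∎

Now let $\lambda(s)$, for $0\le s\le s_*$, be a continuously differentiable path of positive spectra, whose derivative is the velocity of a flow $f(s)$. By Cauchy–Schwarz, $\sum_x|\partial_hp_\lambda(x)|$ is at most the square root of the left side of Lemma 4.4. Integrating along the path,
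$$d_{\rm TV}(p_{\lambda(0)},p_{\lambda(s_*)})\le n\sqrt{2d}\int_0^{s_*}\kappa(\lambda(s),f(s))\,{\rm d}s.\tag{10}$$

*Proof of Lemma 4.5.* By continuity we may assume that both spectra are positive. Let $h=\lambda'-\lambda$ and $f_{ij}=(h_i-h_j)/d$. Since $\sum_jh_j=0$, this flow has velocity $h$. Along the segment from $\lambda$ to $\lambda'$ we have $\kappa\le2\|h\|_\infty/d$. So (10) bounds the distance by $2\sqrt2\,n\|h\|_\infty/\sqrt d$. ∎

## 9 An $\Omega(\sqrt d/\varepsilon)$ lower bound

Lemma 4.5 handles most spectra. Near the maximally mixed state, however, a small change in $\ell_\infty$ barely moves the purity. There we let the eigenvalues repel each other, using part of the drift of Dyson's Brownian motion [Dys62].

*Proof of Lemma 4.6.* The pairs $(\lambda,\lambda')$ that satisfy the conclusion form a compact set. It therefore suffices to treat $\lambda_1>\dots>\lambda_d>0$. Call an entry *heavy* if it exceeds $\max\{\tau,8/d\}$, and *light* otherwise. Let $w$ be the total mass of the heavy entries.

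In Cases I–III we construct $\lambda'$ with $\|\lambda'-\lambda\|_\infty\le4\tau$ and $|P'-P|\ge\tau/4$. Lemma 4.5 then gives the claim.

**Case I: $\lambda_1\ge3/4$.** Move mass $\tau/2$ from $\lambda_1$ to $\lambda_2$. Then $P-P'=\tau(\lambda_1-\lambda_2)-\tau^2/2\ge\tau/4$.

**Case II: $w\ge1/2$.** Subtract $\tau/2$ from every heavy entry. The square of such an entry drops by $\tau\lambda_i-\tau^2/4\ge\frac34\tau\lambda_i$, so the sum of squares drops by at least $3\tau/8$. There are at most $d/8$ heavy entries, so the removed mass $a$ is at most $\tau d/16$. Now add $a/d$ to every entry. This raises the sum of squares by $(2a(1-a)+a^2)/d\le\tau/8$. Hence $P-P'\ge\tau/4$.

**Case III: $w<1/2$ and $\tau\ge8/d$.** The light entries are at most $\tau$. Collect them greedily into groups of mass between $3\tau$ and $4\tau$, leaving out mass less than $3\tau$. Move the mass of each group to one of its members. A group of mass $a$ contributed at most $\tau a$ to the purity, and now contributes $a^2\ge3\tau a$. Hence $P'-P\ge2\tau(1/2-3\tau)\ge\tau/2$.

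**Case IV: $\lambda_1<3/4$, $w<1/2$ and $\tau<8/d$.** Let $J=\{i:\lambda_i\ge1/(4d)\}$. Its mass exceeds $3/4$, so $|J|\ge2$. Its light entries are at most $8/d$ and have total mass more than $1/4$, so $|J|\ge d/32$. Thus $m=\lfloor|J|/2\rfloor\ge d/128$.

Let $J_+=\{1,\dots,m\}$ and $J_-=\{m+1,\dots,2m\}$, and fix $b\in(\lambda_{m+1},\lambda_m)$. Starting from $\lambda$, follow the velocity of the flow
$$f_{ij}(s)=-f_{ji}(s)=\frac1{\lambda_i(s)-\lambda_j(s)}\qquad(i\in J_+,\ j\in J_-),$$
whose other entries are zero. The entries in $J_+$ increase and those in $J_-$ decrease. So the denominators only grow, and the solution exists for all $s\ge0$. The sum of the entries is preserved, and
$$\frac{\rm d}{{\rm d}s}\sum_i\lambda_i(s)^2=2\sum_{i\in J_+,\,j\in J_-}(\lambda_i(s)-\lambda_j(s))f_{ij}(s)=2m^2 .$$
Let $s_*=2^{-16}\tau/(2m^2)$ and $\lambda'=\lambda(s_*)$. Then $P'-P=2^{-16}\tau$.

We check that the entries stay positive. The two groups remain on opposite sides of $b$, so a moving entry has speed at most $m/|\lambda_i(s)-b|$. Therefore $(\lambda_i(s)-b)^2$ grows at rate at most $2m$. By time $s_*$ the entry has moved by at most
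$$\sqrt{2ms_*}=\sqrt{2^{-16}\tau/m}\le\frac1{8d}.$$
All moving entries thus stay at least $1/(8d)$, and $\kappa\le4d$ along the path. Since $4ds_*\le\tau/(2d)$, inequality (10) gives $d_{\rm TV}(p_\lambda,p_{\lambda'})\le n\tau/\sqrt d$. ∎

*Proof of Lemma 4.7.* Apply Lemma 4.6 with $\tau=2^{18}\varepsilon$. Then $|P'-P|\ge4\varepsilon$, so no answer is correct for both spectra. Now apply Lemma 8.1 with $z=\sqrt d/(72\tau)$. ∎

## 10 An $\Omega(V/\varepsilon^2)$ lower bound

This term is classical, and we use the perturbation of [Ada26].

*Proof of Lemma 4.8.* If $V<2\varepsilon$, the claim follows from Lemma 4.7. Otherwise let $a=2\varepsilon/V\le1$ and
$$\lambda_i'=\lambda_i\big(1+a(\lambda_i-P)\big).$$
These entries are non-negative and sum to $1$. Expanding the squares gives $P'-P\ge2aV=4\varepsilon$. Also $\mathrm{KL}(\lambda'\|\lambda)\le a^2V=4\varepsilon^2/V$.

Given $U$, one classical sample $i$ from the spectrum suffices to prepare a copy of the state, namely $U|i\rangle$. By data processing and Pinsker's inequality, every $n$-copy protocol has $d_{\rm TV}(p_\lambda,p_{\lambda'})\le\sqrt{2n\varepsilon^2/V}$. Apply Lemma 8.1 with $z=V/(72\varepsilon^2)$. ∎

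## 11 An $\Omega(D/\varepsilon^2)$ lower bound for non-adaptive measurements

A measurement fixed in advance is rarely aligned with a random eigenbasis, so it is slow to detect depolarizing noise. The same effect is used in [SST26] for testing in fidelity.

**Lemma 11.1** (Technical lemma). *Let $0<a\le1/2$ and $\lambda_i'=(1-a)\lambda_i+a/d$. Every non-adaptive $n$-copy protocol satisfies $\mathrm{KL}(p_\lambda\|p_{\lambda'})=O(na^2D\,\Gamma)$, where $\Gamma=1$ if $\lambda_1\le0.9$, and $\Gamma=\log(1/a)$ otherwise.*

*Proof of Lemma 4.9.* If $D<8\varepsilon$, the claim follows from Lemma 4.7. Otherwise take $a=4\varepsilon/D\in[\varepsilon,1/2]$ in Lemma 11.1. Then $P-P'=(2a-a^2)D\ge4\varepsilon$, and the divergence is $O(n\varepsilon^2\Gamma/D)$. Pinsker's inequality and Lemma 8.1 give a cost of $\Omega(D/(\varepsilon^2\Gamma))$. ∎

### 11.1 Deferred proofs of technical lemmas

*Proof of Lemma 11.1.* Refining the POVMs can only increase the divergence. So assume that their elements have the form $w_v\,d\,|v\rangle\langle v|$, with unit vectors $v$ and $\sum_vw_v=1$. Fix $U$ and let $Y=d\langle v|\rho|v\rangle$. Under the two spectra, outcome $v$ has probability $w_vY$ and $w_v((1-a)Y+a)$ respectively.

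Given $U$, the outcomes are independent. Bound each of their divergences by $\chi^2$, and average over $U$. This gives
$$\mathrm{KL}(p_\lambda\|p_{\lambda'})\le2na^2\ \mathbb E\frac{(Y-1)^2}{Y+a},$$
where now $Y=d\sum_i\lambda_i|v_i|^2$ for a Haar-random unit vector $v$. By (2) with $\Delta=\Lambda-I/d$, we have $\mathbb E(Y-1)^2\le D$ and $\mathbb E(Y-1)^6\le720D^3$.

Suppose that $\lambda_1\le0.9$. By Hölder's inequality,
$$\mathbb E\frac{(Y-1)^2}{Y}\le9D\,\big(\mathbb EY^{-3/2}\big)^{2/3}.$$
The quantity $\mathbb EY^{-3/2}$ is convex and symmetric in $\lambda$. The polytope of spectra with all entries at most $0.9$ has as vertices the permutations of $(0.9,0.1,0,\dots,0)$, so it suffices to consider this spectrum. There $Y\ge Y_2/10$, where $Y_2=d(|v_1|^2+|v_2|^2)$. If $d=2$ then $Y_2=2$. Otherwise $Y_2/d$ has the $\mathrm{Beta}(2,d-2)$ law, so the density of $Y_2$ at $y$ is at most $y$. In both cases $\mathbb EY^{-3/2}=O(1)$.

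Suppose that $\lambda_1>0.9$, so that $D>0.3$. Then $Y\ge0.9\,d|v_1|^2$, and $d|v_1|^2$ has density at most $1$. Splitting according to whether $Y\ge1$,
$$\mathbb E\frac{(Y-1)^2}{Y+a}\le D+\int_0^2\frac{{\rm d}y}{0.9y+a}=O(D\log(1/a)).$$
This proves the lemma in both cases. ∎

## 12 Multiplicative error and purity testing

*Proof of Corollary 1.4.* For the lower bound, apply Lemma 4.6 with $\tau=2^{18}\varepsilon P$. Then $|P'-P|\ge4\varepsilon P$, so the intervals $(1\pm\varepsilon)P$ and $(1\pm\varepsilon)P'$ are disjoint. Lemma 8.1 gives $\Omega(\sqrt d/(\varepsilon P))$.

For the upper bound, we first locate the scale of $P$. For $j=1,2,\dots$, take the median of $O(\log(j+1))$ runs of $\mathsf{Estimate}(2^{-j-1})$, so that it errs with probability at most $1/(100j^2)$. (The proof of Lemma 4.3 is valid for every accuracy in $(0,1]$.) Stop at the first index $j_1$ at which the median is at least $2^{-j_1}$, and return $\mathsf{Estimate}(\varepsilon2^{-j_1-1})$. If no median errs, then $P\ge2^{-j_1-1}$. So the output is correct with probability at least $0.79-0.02>2/3$.

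Let $j_0$ be the least $j$ with $\frac32\cdot2^{-j}\le P$. Each round $j\ge j_0$ continues with probability at most $1/100$. One run with accuracy $\alpha$ costs $O(\sqrt d/\alpha+P/\alpha^2)$, and this expression grows by a factor between $2$ and $4$ when $\alpha$ is halved. Summing over the rounds, the expected number of copies is
$$O\Big(\frac{\sqrt d}P\log(j_0+1)+\frac{\sqrt d}{\varepsilon P}+\frac1{\varepsilon^2P}\Big).$$
Since $P\ge1/d$, we have $j_0=O(\log d)$. In the stated range of $\varepsilon$, the middle term dominates. ∎

*Proof of Corollary 1.5.* The trace distance from $\rho$ to the set of pure states is $1-\lambda_1$. So an $\varepsilon$-far state has $P\le\lambda_1\le1-\varepsilon$.

A pure state has $V=T_1=0$. By Lemma 4.3, $\mathsf{Estimate}(\varepsilon/3)$ uses at most $C\sqrt d/\varepsilon$ copies in expectation on it, for some constant $C$. Run this procedure, and accept if it returns a value above $1-\varepsilon/2$ within $10C\sqrt d/\varepsilon$ copies. The error probability is at most $0.21+0.1<1/3$.

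For the adaptive lower bound, apply Lemmas 4.5 and 8.1 to $(1,0,\dots,0)$ and $(1-\varepsilon,\varepsilon,0,\dots,0)$. For the non-adaptive one, apply Lemmas 11.1 and 8.1 to $(1,0,\dots,0)$ with $a=2\varepsilon$, for which $\lambda_1'\le1-\varepsilon$. ∎

## References

- [Ada26] T. Adar. Instance-optimal estimation of $L_2$-norm. arXiv:2602.21937, 2026.
- [ALL22] A. Anshu, Z. Landau and Y. Liu. Distributed quantum inner product estimation. STOC 2022.
- [BC94] S. Braunstein and C. Caves. Statistical distance and the geometry of quantum states. *Phys. Rev. Lett.* 72, 1994.
- [BCS+25] J. Beckey, L. Coffman, A. Shlosberg, L. Schatzki and F. Leditzky. Product testing with single-copy measurements. arXiv:2510.07820, 2025.
- [BEJ+19] T. Brydges, A. Elben, P. Jurcevic et al. Probing Rényi entanglement entropy via randomized measurements. *Science* 364, 2019.
- [CCHL21] S. Chen, J. Cotler, H.-Y. Huang and J. Li. Exponential separations between learning with and without quantum memory. FOCS 2021.
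- [CDS07] G. Chiribella, G. M. D'Ariano and D. Schlingemann. How continuous quantum measurements in finite dimensions are actually discrete. *Phys. Rev. Lett.* 98, 2007.
- [CHLL22] S. Chen, B. Huang, J. Li and A. Liu. Tight bounds for quantum state certification with incoherent measurements. FOCS 2022.
- [CLO22] S. Chen, J. Li and R. O'Donnell. Toward instance-optimal state certification with incoherent measurements. COLT 2022.
- [DKLR00] P. Dagum, R. Karp, M. Luby and S. Ross. An optimal algorithm for Monte Carlo estimation. *SIAM J. Comput.* 29, 2000.
- [Dys62] F. Dyson. A Brownian-motion model for the eigenvalues of a random matrix. *J. Math. Phys.* 3, 1962.
- [GHYZ24] W. Gong, J. Haferkamp, Q. Ye and Z. Zhang. On the sample complexity of purity and inner product estimation. arXiv:2410.12712, 2024.
- [GKKT20] M. Guţă, J. Kahn, R. Kueng and J. Tropp. Fast state tomography with optimal error bounds. *J. Phys. A* 53, 2020.
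- [Liu26] Z. Liu. Optimal single-copy estimation of quantum state moments: the power of adaptivity. arXiv:2609.37781, 2026.
- [LLT+26] Z. Li, M. Liu, C. Tian, S. Qin and J. C. S. Lui. Optimal sample complexity of purity estimation and purest state identification with limited quantum memory. arXiv:2611.36429, 2026.
- [LW26] J. Lee and C. Wadhwa. Optimal purity estimation with incoherent measurements. arXiv:2609.40248, 2026.
- [MM13] E. Meckes and M. Meckes. Spectral measures of powers of random matrices. *Electron. Commun. Probab.* 18, 2013.
- [MMMW21] R. Meyer, C. Musco, C. Musco and D. Woodruff. Hutch++: optimal stochastic trace estimation. SOSA 2021.
- [NTMI26] M. Niu, Y. H. Teoh, R. Melko and R. Islam. Adaptive protocol for Rényi entropy estimation. arXiv:2611.10330, 2026.
- [SST26] J. Seyfried, S. Sen and M. Tomamichel. On the power of adaptivity in testing quantum states in fidelity. arXiv:2609.08733, 2026.
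- [VRS+23] B. Vermersch, A. Rath, B. Sundar, C. Branciard, J. Preskill and A. Elben. Enhanced estimation of quantum properties with common randomized measurements. arXiv:2304.12292, 2023.
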